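\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dc}{\mathrm{D}^{\mathrm{b}}_c}
\newcommand{\Db}[1]{\mathrm{D}^{\mathrm{b}}(\operatorname{coh}#1)}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
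\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}

\title[NCCC characterizes toric varieties]{The nonequivariant coherent-constructible correspondence characterizes toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a normal variety satisfies the nonequivariant coherent-constructible correspondence, on some closed manifold of the same dimension and for some microsupport condition, if and only if it is toric. For a complete variety and the real torus, a fully faithful functor is already enough. The proof rests on a vanishing theorem for products of Kodaira--Spencer classes of constructible sheaves.
\end{abstract}
\maketitle

\section{Introduction}

The nonequivariant coherent-constructible correspondence (NCCC) describes coherent sheaves on a toric variety by sheaves on a real torus. It originates in work of Bondal \cite{Bo}, Fang--Liu--Treumann--Zaslow \cite{FLTZ} and Treumann \cite{Tr}. Kuwagaki proved it for smooth complete toric surfaces \cite{Ku1}, and later for all toric varieties \cite{Ku2}. We determine the whole class of normal varieties for which such a correspondence exists.

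A variety is an integral separated scheme of finite type over $\C$, of positive dimension. Throughout, $Q$ is a connected closed real analytic manifold of dimension $n\geq1$, and $\Lambda\subset T^*Q$ is a closed conic subanalytic isotropic subset. We write $\Dc(Q)$ for the bounded derived category of $\R$-constructible sheaves of $\C$-vector spaces, and $\Dc(Q,\Lambda)$ for the subcategory of objects with microsupport in $\Lambda$. The category of all complexes with microsupport in $\Lambda$ is $\Sh_\Lambda(Q)$. Its compact objects form Nadler's category $\Sh^w_\Lambda(Q)$ of wrapped sheaves \cite{Na}. We call $(Q,\Lambda)$ a \emph{mirror} of a variety $X$ if one of the following holds:
\begin{itemize}
\item[(C)] $X$ is complete and $\Perf X\cong\Dc(Q,\Lambda)$;
\item[(W)] $\Db{X}\cong\Sh^w_\Lambda(Q)$.
\end{itemize}
These are equivalences of $\C$-linear triangulated categories. No compatibility with monoidal structures or group actions is required.

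\begin{theorem}[Kuwagaki \cite{Ku2}]\label{known}
Let $X$ be the $n$-dimensional toric variety of a fan $\Sigma$. Then \textup{(W)} holds for $Q=T^n=\R^n/\Z^n$ and the skeleton $\Lambda_\Sigma$. If $X$ is complete, so does \textup{(C)}.
\end{theorem}

The skeleton is recalled in Section 3; it contains the zero section. Our main result turns Theorem \ref{known} into a classification.

\begin{theorem}\label{main}
For a normal variety $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is toric.
\item $X$ has a mirror $(Q,\Lambda)$ with $\dim Q\leq\dim X$.
\item $X$ has a mirror $(Q,\Lambda)$ such that $\Lambda$ contains the zero section.
\end{enumerate}
For every mirror as in \textup{(2)} or \textup{(3)}, the manifold $Q$ is orientable of dimension $n=\dim X$, and $H^*(Q;\C)\cong H^*(T^n;\C)$ as graded rings.
\end{theorem}

That (1) implies (2) and (3) is Theorem \ref{known}. The other assertions are the contribution of this paper. For complete varieties we can also drop the microsupport condition and essential surjectivity.

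\begin{theorem}\label{embedding}
Let $X$ be a complete variety with a fully faithful exact functor $\Perf X\to\Dc(Q)$. Then $\dim X\leq n$. If $\dim X=n$, then $Q$ is orientable, $\chi(Q)=0$, and an algebraic torus of dimension $b_1(Q)$ acts faithfully on $X$. In particular:
\begin{enumerate}
\item A complete normal variety $X$ of dimension $n$ is toric if and only if $\Perf X$ embeds in $\Dc(T^n)$.
\item A complete normal surface $X$ is toric if and only if $\Perf X$ embeds in $\Dc(Q)$ for some closed surface $Q$.
\end{enumerate}
\end{theorem}

The dimension in (1) is optimal. For every $n\geq2$, the derived category of some non-toric smooth projective $n$-fold embeds in $\Dc(T^{n+1})$ (Example \ref{sharp}). For $n\geq3$, we do not know whether a mere embedding forces $X$ to be toric when $Q$ is an arbitrary $n$-manifold.

Both theorems are deduced from the next one. Let $K$ be a field containing $\C$, and $F$ a complex of sheaves of $K$-vector spaces. A derivation $\partial\in\Der_\C(K)$ gives a Kodaira--Spencer class $\partial_F\colon F\to F[1]$, defined in Section 4. We call $F$ \emph{locally constant} if its cohomology sheaves are, and write $\ori$ for the orientation sheaf of $Q$.

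\begin{theorem}\label{vanishing}
Let $F\in\Dc(Q;K)$ and $\partial_1,\dots,\partial_m\in\Der_\C(K)$. Put $t_F=\partial_{1,F}\circ\dots\circ\partial_{m,F}\colon F\to F[m]$.
\begin{enumerate}
\item We have $t_F=0$ if $m>n$, or if $m=n$ and $\supp F\neq Q$.
\item If $m=n$, $t_F\neq0$ and $\End(F)=K$, then $F$ is locally constant and $F\cong F\otimes\ori$.
\end{enumerate}
\end{theorem}

The resulting inequality $\dim X\leq n$ is of a familiar kind; compare Rouquier \cite{Ro1}, Olander \cite{Ol}, Bai--C\^ot\'e \cite{BC} and Hanlon--Hicks--Lazarev \cite{HHL}. Our concern is the case of equality. There Theorem \ref{vanishing} shows that a general point of $X$ corresponds to a locally constant complex. For a mirror, we then prove that this complex is a shifted local system of rank one.

Ganatra--Pardon--Shende \cite{GPS} identify wrapped sheaves with partially wrapped Fukaya categories $\mathcal W$. Theorem \ref{main} therefore has the following meaning for homological mirror symmetry.

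\begin{corollary}\label{hms}
A normal variety $X$ is toric if and only if $\Db{X}\cong\Perf\mathcal W(T^*Q,\mathfrak f)$ for some $Q$ and some closed subanalytic isotropic stop $\mathfrak f\subset S^*Q$.
\end{corollary}

There is also a purely algebraic consequence. Kawamata \cite{Ka} proved that Fourier--Mukai partners of projective $\mathbb Q$-factorial toric varieties are toric. For varieties, an embedding suffices.

\begin{corollary}\label{partners}
Let $X$ be a complete normal variety and $Y$ a complete toric variety of the same dimension. If $\Perf X$ embeds fully faithfully in $\Perf Y$, then $X$ is toric.
\end{corollary}

Section 2 contains preparatory lemmas on sheaves. Section 3 reviews NCCC and describes the functors in question by kernels. We prove Theorem \ref{vanishing} in Section 4 and study the images of points in Section 5. The main theorems are proved in Section 6.

\section{Backgrounds from sheaf theory}

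All functors are derived, and we follow \cite{KS}. Local systems have finite rank. For $F\in\Dc(Q;K)$ and any complex $G$, put $\D'F=\mathcal{H}om(F,K_Q)$ and
\[
\Hom_!(F,G)=H^0(Q,\D'F\otimes G).
\]
There is a natural map $\eta\colon\Hom_!(F,G)\to\Hom(F,G)$, which is bijective when $F$ is locally constant. Its image is a two-sided ideal of morphisms in $\Dc(Q;K)$. Verdier duality and $\D'\D'F\cong F$ give a natural isomorphism
\begin{equation}\label{verdier}
\Hom(G,F[n])\cong\Hom_!(F,G\otimes\ori)^\vee .
\end{equation}
We denote the corresponding pairing by $\langle\ ,\ \rangle$.

\begin{lemma}\label{identity}
If $\id_F$ lies in the image of $\eta$, then $F$ is locally constant.
\end{lemma}
\begin{proof}
The germ at $q\in Q$ of a preimage of $\id_F$ lies in $\bigoplus_jH^j(\D'F)_q\otimes H^{-j}(F)_q$, and is a finite sum of elementary tensors. So near $q$ the identity factors through a finite sum of shifted constant sheaves. Each $H^j(F)$ is thus locally a retract of a constant sheaf.
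\end{proof}

We use thickenings of sheaves as in \cite{KS2}. Embed $Q$ analytically in a Euclidean space. Let $\Delta_\epsilon=\{(q,q')\in Q\times Q: |q-q'|\leq\epsilon\}$, with projections $p_1,p_2$ to $Q$, and put $R_\epsilon F=p_{1*}p_2^{-1}F$. This is again constructible. Restriction to the diagonal $\Delta$ gives $c_\epsilon\colon R_\epsilon F\to F$.

\begin{lemma}\label{thick}
Let $F,G\in\Dc(Q;K)$.
\begin{enumerate}
\item For all small $\epsilon>0$, the map $\Hom(F,G)\to\Hom(R^n_\epsilon F,G)$ induced by $c_\epsilon^n$ is injective.
\item Let $W\subset Q$ be compact and subanalytic. Let $f\colon W\to\R$ be the restriction of an analytic function, with fibres of diameter at most $\epsilon$. Then $c_\epsilon|_W$ factors through an object of the form $F_0\otimes_\C K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $H=\mathcal{H}om(\mathrm{pr}_2^{-1}F,\mathrm{pr}_1^!G)$ on $Q\times Q$. The map induced by $c_\epsilon$ is $H^0_\Delta(Q\times Q,H)\to H^0_{\Delta_\epsilon}(Q\times Q,H)$. It is bijective for small $\epsilon$, because the direct image of $H$ under $|q-q'|^2$ is constructible on $\R$. By base change, $R^n_\epsilon$ is given by the space of chains $(q_0,\dots,q_n)$ with $|q_i-q_{i+1}|\leq\epsilon$. This space maps to $\Delta_{n\epsilon}$, so $c_{n\epsilon}$ factors through $c_\epsilon^n$. The claim follows.

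(2) We have $W\times_\R W\subset\Delta_\epsilon$. By base change, $c_\epsilon|_W$ factors through $f^{-1}f_*(F|_W)$. The complex $f_*(F|_W)$ is constructible on $\R$ with compact support. By Gabriel's theorem for quivers of type $A$, it is a finite sum of shifted constant sheaves on intervals. Hence it is defined over $\C$.
\end{proof}

It takes $n+1$ families of disjoint small sets to cover $Q$. The next lemma saves one family by using long thin sets.

\begin{lemma}\label{cover}
Let $W\subsetneq Q$ be compact and let $\epsilon>0$. There are an analytic function $f$ on $Q$ and sets $W_1,\dots,W_n$ covering $W$ with the following property. Each $W_i$ is a finite disjoint union of compact subanalytic sets, on each of which the fibres of $f$ have diameter at most $\epsilon$.
\end{lemma}
\begin{proof}
Let $W'\neq Q$ be a compact neighbourhood of $W$. Move the critical points of a Morse function out of $W'$ and approximate it by a polynomial. This gives an analytic $f$ without critical points on $W'$. Call two points equivalent if a segment of a gradient line joins them inside $W'$. Travel times in $W'$ are bounded, so this relation is closed. The quotient $P'$ is therefore compact and metrizable, and $W'\to P'$ is a closed map.

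Let $P\subset P'$ be the image of $W$. A class that meets $W$ is a nondegenerate segment, so it meets $f^{-1}(a)$ for some $a\in\mathbb Q$. The compact set $W'\cap f^{-1}(a)$ has dimension at most $n-1$ and embeds in $P'$. The countable sum theorem \cite{En} gives $\dim P\leq n-1$.

The function $f$ is injective on each class $\gamma$. Thus $\gamma$ has an open neighbourhood $O_\gamma\subset Q$ on which the fibres of $f$ have diameter at most $\epsilon$. The classes contained in $O_\gamma$ form an open subset of $P'$. By Ostrand's theorem \cite{En}, the resulting cover of $P$ has a finite closed refinement which is a union of $n$ families of pairwise disjoint sets. Take their preimages in $W'$. Enlarge each preimage to a finite union of small closed balls inside its $O_\gamma$, keeping the members of each family disjoint.
\end{proof}

\section{A review of NCCC}

Let $\Sigma$ be a fan in $N_\R$, let $M$ be the lattice dual to $N$, and let $p\colon M_\R\to M_\R/M=T^n$ be the projection. The skeleton in Theorem \ref{known} is
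\[
\Lambda_\Sigma=\bigcup_{\sigma\in\Sigma}p(\sigma^\perp)\times(-\sigma)\subset T^*T^n .
\]
Before \cite{Ku1,Ku2}, the correspondence was known for special fans \cite{Tr,SS}. Zhou \cite{Zh} gave another proof in the smooth projective case. There are versions for toric stacks \cite{Ku2}, for toric fibrations \cite{HS}, over the sphere spectrum \cite{BH} and over the Novikov ring \cite{KZ}. All of them start from a fan. Since we have to produce the torus action, we need a description of the functors that does not mention one.

The categories $\Perf X$ and $\Db{X}$ have unique enhancements \cite{CNS}. We may thus assume that the given equivalences and embeddings are functors of $\C$-linear stable $\infty$-categories. Write $\D(X)$ for the quasi-coherent derived category, $\Perf_cX$ for perfect complexes with proper support, $\omega^\bullet$ for the dualizing complex and $\DD$ for Grothendieck duality.

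We regard a subanalytic triangulation $S$ of $Q$ as the finite poset of its simplices. Complexes that are constant on the open simplices form the category $\Fun(S,\D(\C))$. Its compact objects are those whose stalks $F_\sigma$ have finite-dimensional total cohomology. For suitable $S$, the category $\Sh_\Lambda(Q)$ is a full subcategory of $\Fun(S,\D(\C))$ closed under limits and colimits. It is generated by compact objects $P_\sigma$ that corepresent the stalks. See \cite[Chapter VIII]{KS} and \cite[Section 4]{GPS}.

\begin{definition}
A \emph{realization} of $X$ on $Q$ is a functor $E\colon S\to\Db{X}$, for some $S$, such that
\[
\kappa\colon\D(X)\to\Fun(S,\D(\C)),\qquad(\kappa A)_\sigma=\Gamma(X,A\otimes E_\sigma)
\]
is fully faithful. It is \emph{$\Lambda$-full} if $\kappa$ restricts to an equivalence $\Perf_cX\cong\Dc(Q,\Lambda)$.
\end{definition}

\begin{lemma}\label{kernel}
\begin{enumerate}
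\item If $X$ is complete, every fully faithful functor $\Perf X\to\Dc(Q)$ comes from a realization.
\item If $\Psi\colon\Db{X}\to\Sh^w_\Lambda(Q)$ is an equivalence, there is a $\Lambda$-full realization with $\kappa A=\Psi(A\otimes\omega^\bullet)$ for perfect $A$.
\end{enumerate}
In particular, every mirror gives a $\Lambda$-full realization.
\end{lemma}
\begin{proof}
(1) Choose $S$ adapted to the image of a generator of $\Perf X$. Extension by colimits is fully faithful, since the image consists of compact objects. For complete $X$, integral transforms identify $\Db{X}$ with the exact functors $\Perf X\to\Perf\C$ \cite{BNP}. This gives $E$.

(2) The functor $\kappa\colon\Perf X\to\Sh^w_\Lambda(Q)$ is fully faithful, hence so is its extension to $\D(X)$. Its kernel is $E_\sigma=\DD\Psi^{-1}P_\sigma$, and it maps $\Perf_cX$ to $\Dc(Q,\Lambda)$. Conversely, an object of $\Dc(Q,\Lambda)$ is compact, so it equals $\Psi(\DD B)$ for a coherent complex $B$. The space $\Hom^*(B,G)=\Hom^*(\DD G,\DD B)$ is finite-dimensional for all coherent $G$, because the $P_\sigma$ generate. Taking for $G$ the skyscraper sheaves shows that $B$ is perfect. Taking structure sheaves of curves shows that $\supp B$ contains no closed affine curve, so it is proper. Finally $\DD B=B^\vee\otimes\omega^\bullet$.
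\end{proof}

For a realization we use the following notation. Let $U\subset X$ be the largest open set on which all maps $E_\sigma\to E_\tau$ are isomorphisms. Fix a simplex $\sigma$. Then $\pi=\pi_1(Q)$ acts on $E_\sigma|_U$ in the derived category. Let $V\subset U$ be the open set of smooth points at which all $H^j(E_\sigma)$ are locally free. For $x\in V$, the object $F_x=\kappa(\OO_x)$ is locally constant. Its cohomology local systems are the fibres at $x$ of the $H^j(E_\sigma)$. We put
\[
r=\sum_j(-1)^j\operatorname{rank}H^j(E_\sigma),\qquad
f_{\gamma,j}=\operatorname{tr}\bigl(\gamma\mid H^j(E_\sigma)\bigr)\in\OO(V)\quad(\gamma\in\pi).
\]

\section{Kodaira--Spencer classes and the vanishing theorem}

Let $\mathcal C$ be a presentable $\C$-linear stable category, and let $\mathcal C_K$ be the category of $K$-modules in it. For $\partial\in\Der_\C(K)$, make $K[\varepsilon]/(\varepsilon^2)$ a $K$-bimodule, using $a\mapsto a+\varepsilon\partial a$ on one side and the inclusion on the other. It is an extension of the bimodule $K$ by itself. Tensoring with this extension defines $\partial_F\colon F\to F[1]$ for $F\in\mathcal C_K$. These classes are natural in $F$. They are preserved by the functors $\mathcal C_K\to\mathcal C'_K$ induced by colimit-preserving $\C$-linear functors. Moreover,
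\begin{equation}\label{descend}
\partial_F=0\quad\text{if $F\cong F_0\otimes_{K_0}K$ for a subfield $\C\subset K_0\subset K$ with $\partial K_0=0$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{vanishing}]
\emph{Step 1 ($m=n$ and $\supp F\neq Q$).}
Choose $\epsilon$ as in Lemma \ref{thick}(1) for $G=F[n]$. Apply Lemma \ref{cover} to $\supp F$, and put $O_i=Q\setminus W_i$ and $F_i=R_\epsilon^iF$. Consider
\[
g_i=\partial_{i,F_{i-1}}\circ c_\epsilon\colon F_i\to F_{i-1}[1].
\]
By Lemma \ref{thick}(2), naturality and \eqref{descend}, we have $g_i|_{W_i}=0$. So $g_i$ factors through the extension by zero $(F_{i-1})_{O_i}[1]$. Tensoring these factorizations with the sheaves $K_{O_j}$, we see that $g_1\circ\dots\circ g_n$ factors through $F_{O_1\cap\dots\cap O_n}[n]=0$. By naturality this composite is $\pm t_F\circ c_\epsilon^n$. Hence $t_F=0$.

\emph{Step 2 ($m>n$).}
Let $D$ be a small closed ball near which $F$ is constant. The class $\partial_m$ vanishes on $F_D$, so $\partial_{m,F}$ factors through $F_{Q\setminus D}[1]$. The product of the other classes vanishes on $F_{Q\setminus D}$ by Step 1. This proves (1).

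\emph{Step 3 (nilpotent morphisms).}
Let $m=n$. Suppose that $G\in\Dc(Q;K)$ is constant near $q$, and trivialize $\ori$ there. We claim that for $\varphi\in\Hom_!(G,G\otimes\ori)$,
\begin{equation}\label{nilpotent}
\langle t_G,\varphi\rangle=0\quad\text{if $\eta(\varphi)$ is nilpotent on $H^*(G_q)$.}
\end{equation}
We use induction on $\dim H^*(G_q)$. If it is zero, then $t_G=0$ by Step 1. Otherwise there is a nonzero map $G_q\to K[j]$ that kills the image of $\eta(\varphi)_q$. For a small closed ball $D$ around $q$, it gives a triangle
\[
G'\xrightarrow{a}G\xrightarrow{b}K_D[j]\to G'[1].
\]
The element $b\varphi$ of $\Hom_!(G,K_D[j]\otimes\ori)=\Hom(G_q,K[j])$ is zero. So $\varphi=a\varphi'$ with $\varphi'\in\Hom_!(G,G'\otimes\ori)$. Naturality of $t$ and of \eqref{verdier} gives
\[
\langle t_G,a\varphi'\rangle=\langle t_Ga,\varphi'\rangle=\langle a\,t_{G'},\varphi'\rangle=\langle t_{G'},\varphi'a\rangle .
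\]
The complex $G'$ is constant near $q$, and $H^*(G'_q)$ is a hyperplane in $H^*(G_q)$. On it, $\eta(\varphi'a)$ is the restriction of $\eta(\varphi)$, hence is nilpotent. The claim follows by induction.

\emph{Step 4 (proof of \textup{(2)}).}
By \eqref{verdier} there is $\varphi$ with $\langle t_F,\varphi\rangle\neq0$. Put $u=\eta(\varphi)\colon F\to F\otimes\ori$. By \eqref{nilpotent}, the element $(u\otimes\ori)\circ u$ of $\End(F)=K$ is nonzero. So $u$ is an isomorphism, and $\id_F$ lies in the image of $\eta$. Now apply Lemma \ref{identity}.
\end{proof}

We apply the theorem to the generic point of $X$. From now on, $K$ is an algebraic closure of $\C(X)$.

\begin{proposition}\label{generic}
If $X$ has a realization on $Q$, then $\dim X\leq n$. If $\dim X=n$, the following hold.
\begin{enumerate}
\item The set $V$ is nonempty. If $r$ is odd, then $Q$ is orientable.
\item The functions $f_{\gamma,j}$ generate a field of transcendence degree $n$ over $\C$.
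\item A general point of $V$ lies on no complete curve contained in $U$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\delta\in\D(X)_K=\D(X_K)$ be the skyscraper sheaf at the tautological $K$-point. Its tangent space is $\Der_\C(K)$, and the extension defining $\partial_\delta$ is the structure sheaf of the tangent vector $\partial$. So $\partial\mapsto\partial_\delta$ induces $\bigwedge^*\Der_\C(K)\cong\Ext^*(\delta,\delta)$.

The functor $\kappa$ stays fully faithful on $K$-modules. Put $F=\kappa(\delta)$. Its stalks are the geometric generic fibres of the $E_\sigma$, so $F\in\Dc(Q;K)$. We have $\End(F)=K$, and $t_F\neq0$ for every basis of $\Der_\C(K)$. Theorem \ref{vanishing}(1) gives $\dim X\leq n$. Assume now that $\dim X=n$.

(1) By Theorem \ref{vanishing}(2), $F$ is locally constant, so $V\neq\varnothing$. Taking graded determinants in $F\cong F\otimes\ori$ shows that $\ori^{\otimes r}$ is trivial.

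(2) Let $K_0\subset K$ be the algebraic closure of the field in question, and suppose that $K_0\neq K$. Choose the basis of $\Der_\C(K)$ so that $\partial_1K_0=0$. The semisimplification of each $H^j(F)$ has its character in $K_0$, so it is defined over $K_0$.

If $Q$ is orientable, put $\tilde Q=Q$ and $F'=F$. Otherwise let $\tilde Q$ be the orientation cover. In that case the pullback of $F$ has endomorphism algebra $K\oplus Ku\cong K\times K$, with $u$ as in Step 4. Pullback is faithful, so one of the two summands, say $F'$, has $t_{F'}\neq0$. In both cases $\End(F')=K$ and $t_{F'}\ne0$.

The trace $\Hom(F',F'[n])\to H^n(\tilde Q;K)$ is Poincar\'e dual to $K\to\End(F')$. Thus $\operatorname{tr}(t_{F'})\neq0$. On the other hand, $F'$ has a finite filtration whose graded pieces are shifted irreducible local systems. They are defined over $K_0$, so $t$ vanishes on them by \eqref{descend}. Forming the Kodaira--Spencer classes in the category of filtered objects lifts $t_{F'}$ to a filtered morphism, which induces $t$ on each graded piece. Traces of filtered morphisms are additive \cite[V.3.7]{Il}. Hence $\operatorname{tr}(t_{F'})=0$, a contradiction.

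(3) By (2), the $df_{\gamma,j}$ span the cotangent space at a general $x\in V$. Suppose that a complete integral curve $C\subset U$ passes through $x$. Pull $E_\sigma$ back to the normalization of $C$. The cohomology sheaves modulo torsion are vector bundles with an action of $\pi$, and their traces are constant. So all $f_{\gamma,j}$ are constant on $C\cap V$, which is impossible.
\end{proof}

\section{NCCC and local systems}

We first locate the objects that correspond to local systems. The map $\eta$ plays the role of the toric anticanonical section in Kawamata's argument \cite{Ka}.

\begin{lemma}\label{support}
Consider a $\Lambda$-full realization, where $\Lambda$ contains the zero section. Then $\dim X=n$. If $B\in\Perf_cX$ and $\kappa B$ is locally constant, then $\supp B\subset U$.
\end{lemma}
\begin{proof}
Let $\Theta$ be the involution of $\Perf_cX$ that corresponds to $-\otimes\ori$. Let $B\neq0$ be as in the statement; such $B$ exist because $\C_Q\in\Dc(Q,\Lambda)$. Serre duality and \eqref{verdier} give
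\[
\Hom(A,B\otimes\omega^\bullet)\cong\Hom(B,A)^\vee\cong\Hom_!(\kappa B,\kappa A)^\vee\cong\Hom(A,\Theta B[n]),
\]
naturally in $A\in\Perf X$. So $B\otimes\omega^\bullet\cong\Theta B[n]$, and $B'=B\oplus\Theta B$ satisfies $B'\otimes\omega^\bullet\cong B'[n]$. Let $z\in\supp B$ be a closed point. Comparing derived fibres at $z$, we find that near $z$ the complex $\omega^\bullet$ is a line bundle in degree $-n$. In particular $\dim X=n$.

Let $A$ be an indecomposable perfect complex with support $\{z\}$, for instance a summand of a Koszul complex. Then $A\otimes\omega^\bullet\cong A[n]$. The two dualities now give
\[
\Hom_!(\kappa A',\kappa A)\cong\Hom(A',\Theta A),\qquad
\Hom_!(\kappa A',\kappa\Theta A)\cong\Hom(A',A),
\]
naturally in $A'\in\Perf_cX$. By Yoneda's lemma, $\eta$ becomes composition with morphisms $e_1\colon\Theta A\to A$ and $e_2\colon A\to\Theta A$. The morphisms $\kappa e_1$ and $\kappa e_2$ themselves lie in the image of $\eta$.

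The map $\eta$ is bijective when $A'$ is a shift of $B$. So $e=e_1e_2$ acts bijectively on $\Hom^*(B,A)\neq0$, and $e$ is not nilpotent. As $\End(A)$ is a finite-dimensional local algebra, $e$ is invertible. By Lemma \ref{identity}, $\kappa A$ is locally constant. Thus $\Gamma(X,A\otimes\operatorname{Cone}(E_\sigma\to E_\tau))=0$ for all $\sigma\leq\tau$. These cones therefore vanish at $z$, that is, $z\in U$.
\end{proof}

\begin{lemma}\label{irreducible}
In the situation of Lemma \ref{support}, let $x\in V$ be general. Then $F_x$ is a shift of an irreducible local system $L_x$ of rank $|r|$. Moreover, $\Hom^*(L,L_x)=0$ for every irreducible local system $L\not\cong L_x$.
\end{lemma}
\begin{proof}
Let $L$ be any irreducible local system with $\Hom^*(L,F_x)\neq0$. One exists inside the lowest cohomology sheaf of $F_x$. Write $L=\kappa B$. Then $\supp B$ contains $x$, is proper, and is connected because $\End(B)=\C$. By Lemma \ref{support} and Proposition \ref{generic}(3), it equals $\{x\}$.

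Let $a\leq b$ be the lowest and highest degrees in which $B$ has cohomology. A surjection $H^b(B)\to\OO_x$ and an injection $\OO_x\to H^a(B)$ give a nonzero morphism $B\to B[a-b]$. Since $L$ has no negative self-extensions, $a=b$. Since $\End(B)=\C$, this morphism is invertible, and $B\cong\OO_x[-a]$. This proves both assertions.
\end{proof}

It remains to show that $|r|=1$. For complete $X$ this follows from integrality.

\begin{lemma}\label{euler}
If $X$ is complete of dimension $n$ and has a realization on $Q$, then $|r|=1$ and $\chi(Q)=0$.
\end{lemma}
\begin{proof}
Write $\chi(-,-)$ for the Euler form, and let $x\in V$. Every compact $G\in\Fun(S,\D(\C))$ satisfies $\chi(G,F_x)=r\,\chi(G,\C_Q)$, since this holds for the objects that corepresent stalks. Hence $1=\chi(\OO_X,\OO_x)=r\,\chi(\kappa\OO_X,\C_Q)$. Also $0=\chi(\OO_x,\OO_x)=r^2\chi(Q)$.
\end{proof}

For noncomplete $X$ we need a topological input. Statements of the following kind were proved for lattices by Fowler \cite{Fo} and by Cappell--Weinberger--Yan \cite{CWY}. The use of signatures to force degree one is taken from the latter work.

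\begin{lemma}\label{torsion}
Let a group $\Gamma$ act smoothly, freely, properly and cocompactly on a $\C$-acyclic $n$-manifold $\hat Q$. Suppose that $\Gamma$ has a normal subgroup $M\cong\Z^n$ of finite index such that $Q'=\hat Q/M$ is orientable. Then $\Gamma$ is torsion-free.
\end{lemma}
\begin{proof}
As $H^2(\Gamma/M,M_\R)=0$, the translation action of $M$ on $M_\R$ extends to an affine action of $\Gamma$. Choose an equivariant map $\hat Q\to M_\R$. It descends to a $\Gamma/M$-equivariant map $g\colon Q'\to T^n$. The chain complexes of both covers are finite free resolutions of $\C$ over $\C[M]$, so $g_*$ is a chain homotopy equivalence between them. In particular $d=\deg g$ is nonzero, and we may assume $d>0$.

We claim that $d=1$. For this we may multiply by a circle and assume that $n$ is even. The map $d^{-1/2}g_*$ respects Poincar\'e duality. It is therefore a homotopy equivalence of Hilbert--Poincar\'e complexes over $C^*(M)=C(\hat T)$, where $\hat T=\Hom(M,U(1))$. Such complexes have the same signature in $K^0(\hat T)$, and for a manifold this signature is the index of the family of twisted signature operators \cite{HR}. By Lusztig's calculation \cite{Lu}, the component in $H^n(\hat T)$ of its Chern character is the degree of the map to $T^n$ times a nonzero class independent of the manifold. Comparing $Q'$ with $T^n$ gives $d=1$.

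Suppose that $G\subset\Gamma$ has prime order $p$. Then $G$ acts freely on $Q'$ and fixes a point of $T^n$. The equivariant Thom class of this point lifts the generator of $H^n(T^n;\mathbb F_p)$ to $H^n_G(T^n;\mathbb F_p)$. So the pullback of the generator by $g$ comes from $H^n(Q'/G;\mathbb F_p)$. It vanishes, because $Q'\to Q'/G$ has degree $p$. Hence $p$ divides $d$, a contradiction.
\end{proof}

\begin{proposition}\label{rankone}
Assume \textup{(W)}, where $\Lambda$ contains the zero section. Then $|r|=1$ for the realization of Lemma \ref{kernel}\textup{(2)}.
\end{proposition}
\begin{proof}
\emph{Step 1 (irreducible local systems have bounded rank).}
Choose $N$ such that all $H^j(E_\sigma)$ are locally generated by $N$ elements. Locally, their endomorphism algebras are subquotients of $N\times N$ matrix algebras over commutative rings. So they satisfy the standard polynomial identity $s_{2N}$, by the Amitsur--Levitzki theorem. Let $I\subset\C[\pi]$ be the ideal generated by the values of $s_{2N}$. It acts by zero on the cohomology of the bounded complex $E_\sigma|_U$, so a power of it acts by zero on $E_\sigma|_U$.

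By Lemma \ref{support}, an irreducible local system $L=\kappa B$ has stalk $\Gamma(U,B\otimes E_\sigma)$. So $I$ acts nilpotently, hence trivially, on $L$. By Burnside's theorem the full matrix algebra of the stalk satisfies $s_{2N}$. Therefore $\operatorname{rank}L\leq N$. The same bound holds over $K$, which is isomorphic to $\C$ as an abstract field.

\emph{Step 2 (a virtually abelian quotient).}
By Lemma \ref{irreducible}, $E_\sigma|_V$ is a shifted vector bundle, and its geometric generic fibre $L_K$ is an irreducible representation of $\pi$. The Zariski closure of $\pi$ in $GL(L_K)$ is reductive. Its irreducible representations have bounded dimension by Step 1, so its identity component is a torus. Hence $\pi$ has a normal subgroup $\pi'$ of finite index whose image in $GL(L_K)$ is free abelian. We may assume that the corresponding cover $Q'$ is orientable. Put
\[
M=H_1(Q';\Z)/\text{torsion},\qquad m=\operatorname{rank}M,\qquad\Gamma=\pi/\ker(\pi'\to M).
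\]
Then $L_K$, and hence every $L_x$, is a representation of $\Gamma$. By Clifford's theorem, $L_K|_M$ is a sum of conjugates of one character. All eigenvalues of elements of $\Gamma$ on $L_K$ are algebraic over the field generated by the values of this character. Proposition \ref{generic}(2) gives $m\geq n$.

\emph{Step 3 (acyclicity).}
Fix a general $x$ and a character $\psi$ of $M$ that is a summand of $L_x|_M$. Let $\theta$ be a character of $M$. Then $H^*(Q',\theta)$ is a summand of
\[
\Hom^*_{Q'}(\psi\theta^{-1},L_x)=\Hom^*_Q\bigl(\operatorname{Ind}_{\pi'}^\pi(\psi\theta^{-1}),L_x\bigr).
\]
If it is nonzero, then $L_x$ is a constituent of the induced representation, by Lemma \ref{irreducible}. In that case $\psi\theta^{-1}$ is conjugate to $\psi$. So $H^*(Q',\theta)=0$ for all but finitely many $\theta$.

Let $\hat Q$ be the $\Gamma$-cover of $Q$. It follows that $H_*(\hat Q;\C)$ has finite length over $\C[M]$. Let $i$ be its top nonzero degree, and let $\theta$ lie in the support of $H_i(\hat Q;\C)$. Then
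\[
H_{i+m}(Q',\theta)=\operatorname{Tor}_m^{\C[M]}(H_i(\hat Q;\C),\C_\theta)\neq0 .
\]
Thus $i+m\leq n$, which forces $m=n$ and $i=0$. By Lemma \ref{torsion}, $\Gamma$ is torsion-free.

\emph{Step 4 (integrality).}
Since $\Gamma$ is torsion-free, finitely generated and virtually abelian, $K_0(\C[\Gamma])$ is generated by the free module, by Moody's theorem \cite{Mo}. The functor $\D(\C[\Gamma])\to\Sh_\Lambda(Q)$ that sends a module to its locally constant sheaf preserves limits and colimits. So it has a left adjoint, which preserves compact objects. This adjoint sends the compact object $\kappa\OO_X$ to a perfect complex $P$ over $\C[\Gamma]$. Hence $\pm1=\chi(\kappa\OO_X,L_x)=\chi(P,L_x)$ is a multiple of $\operatorname{rank}L_x=|r|$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{embedding}]
By Lemma \ref{kernel} and Proposition \ref{generic}, $\dim X\leq n$. Assume equality. By Lemma \ref{euler}, $|r|=1$ and $\chi(Q)=0$. Then $Q$ is orientable by Proposition \ref{generic}(1).

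Let $\gamma_1,\dots,\gamma_b\in\pi$ give a basis of $H_1(Q;\mathbb Q)$, and put
\[
h_i=\prod_j\det\bigl(\gamma_i\mid H^j(E_\sigma)\bigr)^{(-1)^j}\in\OO(V)^\times .
\]
Cup product with a class $\alpha\in H^1(Q;\C)$ is a transformation $\id\to[1]$ of $\Dc(Q)$. It restricts to $\Perf X$, and so defines an element of $\Ext^1_{X\times X}(\OO_\Delta,\OO_\Delta)$. Its image in $H^0(\mathcal{E}xt^1(\OO_\Delta,\OO_\Delta))=\Der(\OO_X)$ is a vector field $v_\alpha$ on all of $X$. For $x\in V$, the induced class in $\Ext^1(\OO_x,\OO_x)=T_xX$ is $v_\alpha(x)$, up to a sign convention.

Hence the restriction of $E$ to the tangent vector $v_\alpha(x)$ is, as a self-extension of $F_x$, the tensor product of $F_x$ with the rank one local system over $\C[\varepsilon]/(\varepsilon^2)$ of monodromy $1\pm\varepsilon\alpha$. Taking cohomology sheaves and determinants gives
\begin{equation}\label{eigen}
v_\alpha(h_i)=\pm r\,\alpha(\gamma_i)\,h_i .
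\end{equation}

As $X$ is complete, $\Aut^0X$ is an algebraic group with Lie algebra $\Der(\OO_X)$ \cite{MO}. Let $H$ be the identity component of the closed subgroup that fixes the rational forms $dh_i/h_i$. Its elements multiply each $h_i$ by a constant, which gives a homomorphism of algebraic groups $H\to(\C^\times)^b$. By \eqref{eigen}, all $v_\alpha$ are tangent to $H$, and this homomorphism is surjective. By Chevalley's theorem it is surjective on the largest connected affine subgroup of $H$, hence on a maximal torus of that subgroup. So $\Aut^0X$ contains a torus of dimension $b$.

A normal variety of dimension $n$ with a faithful action of an $n$-dimensional torus is toric. Together with Theorem \ref{known}, this proves (1). It also proves (2), because an orientable closed surface with $\chi(Q)=0$ is a torus.
\end{proof}

On a noncomplete variety, vector fields need not integrate to an action. In case (W) we construct the action directly, in the spirit of Rouquier's description of connected groups of autoequivalences \cite{Ro2}.

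\begin{lemma}\label{action}
Assume \textup{(W)}, and let $\mathbb T=\Hom(H_1(Q;\Z)/\mathrm{torsion},\C^\times)$. For $s\in\mathbb T$, let $\Phi_s$ be the autoequivalence of $\Db{X}$ given by tensoring with the local system of monodromy $s$. There is an algebraic action of $\mathbb T$ on $X$ such that $\Phi_s\OO_x\cong\OO_{sx}$ for all closed points $x$.
\end{lemma}
\begin{proof}
We use the equivalence $\IndCoh Y\otimes\IndCoh Y'\cong\IndCoh(Y\times Y')$ of \cite{Ga}. Tensoring with the universal local system is an $\OO(\mathbb T)$-linear autoequivalence $\Phi$ of $\Sh_\Lambda(Q)\otimes\D(\mathbb T)=\IndCoh(X\times\mathbb T)$. Any autoequivalence preserves compact objects, that is, coherent complexes. We also use a consequence of the local criterion of flatness. If a coherent complex on a product restricts to a sheaf on a fibre near some point, then near that point it is a sheaf, flat over the base.

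Fix $x$. The complex $\Phi(\OO_x\boxtimes\OO_{\mathbb T})$ has fibres $\Phi_s\OO_x$. So near $(x,1)$ it is a sheaf, flat over $\mathbb T$, with quasi-finite support. For $s$ in a dense open set, $\Phi_s\OO_x$ therefore has a nonzero summand which is a sheaf of finite length. Since $\End(\Phi_s\OO_x)=\C$, the object $\Phi_s\OO_x$ is then the skyscraper sheaf of a point.

Now let $s_0$ be arbitrary, and choose $y$ with $\Hom^*(\Phi_{s_0}\OO_x,\OO_y)\neq0$. For general $s$, both $\Phi_{ss_0}\OO_x$ and $\Phi_s\OO_y$ are skyscraper sheaves of points. They are not orthogonal, so they are isomorphic. Hence $\Phi_{s_0}\OO_x\cong\OO_y$. This defines the action on closed points.

Apply $\id\otimes\Phi$ to $\Delta_*\omega_X^\bullet\boxtimes\omega^\bullet_{\mathbb T}$. The result is a coherent complex on $X\times X\times\mathbb T$, whose $!$-restriction to $\{x\}\times X\times\{s\}$ is $\OO_{sx}$. Its Grothendieck dual has derived restrictions $\OO_{sx}$. So the dual is a locally cyclic sheaf, flat over $X\times\mathbb T$. Its scheme-theoretic support is \'etale and bijective over $X\times\mathbb T$. It is therefore the graph of a morphism, and the action is algebraic.
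\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{known} shows that (1) implies (2). Let $(Q,\Lambda)$ be a mirror of $X$, and take the $\Lambda$-full realization of Lemma \ref{kernel}. If $n\leq\dim X$, then $V\neq\varnothing$ by Proposition \ref{generic}. So $\Dc(Q,\Lambda)$ contains a nonzero locally constant object, and $\Lambda$ contains the zero section. Thus (2) implies (3), with the same mirror.

Assume (3). Then $\dim X=n$ by Lemma \ref{support}. We have $|r|=1$, by Lemma \ref{euler} in case (C) and by Proposition \ref{rankone} in case (W). So $Q$ is orientable. For general $x$, the local system $L_x$ of Lemma \ref{irreducible} has rank one. Hence
\[
H^*(Q;\C)\cong\Ext^*(L_x,L_x)\cong\Ext^*(\OO_x,\OO_x)\cong\textstyle\bigwedge^*\C^n
\]
as graded rings, and $b_1(Q)=n$. In case (C), $X$ is toric by Theorem \ref{embedding}. In case (W), the $n$-dimensional torus $\mathbb T$ acts on $X$ by Lemma \ref{action}. The object $\Psi(\OO_x)$ is a shift of $L_x$, and $L_x$ is not isomorphic to any of its nontrivial twists. So $x$ has trivial stabilizer, and its orbit is dense. Since $X$ is normal, it is toric.
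\end{proof}

By \cite{GPS}, $\Perf\mathcal W(T^*Q,\mathfrak f)^{\mathrm{op}}\cong\Sh^w_\Lambda(Q)$, where $\Lambda$ is the union of the zero section and the cone over $\mathfrak f$. Since $\Db{X}$ is equivalent to its opposite, Theorems \ref{known} and \ref{main} give Corollary \ref{hms}. Corollary \ref{partners} follows from Theorem \ref{known} for $Y$ and Theorem \ref{embedding}(1).

We end by showing that one extra dimension allows non-toric varieties in Theorem \ref{embedding}(1).

\begin{example}\label{sharp}
Beilinson's equivalence identifies $\Db{\PP^1}$ with diagrams $a,b\colon F_0\to F_1$. These are the complexes on $S^1=\R/\Z$ that are constructible with respect to the point $0$. Let $I_+=[0,\frac14)$ and $I_-=(-\frac14,0]$. The sheaves $\C_{I_+}$, $\C_{I_-}$ and $\C_{S^1}$ corepresent the fibres of the maps $a$, $b$ and $a-b$. Up to shift, these functors are the derived fibres at $0$, $\infty$ and $1\in\PP^1$. External products give an embedding $\kappa\colon\Db{(\PP^1\times\PP^1)}\to\Dc(T^2)$.

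Write $S^3=(D^2\times S^1)\cup(S^1\times D^2)$ with $D^2$ a closed disc, and let $i\colon T^2\to S^3$ be the common boundary. Let $G_1,\dots,G_4$ be the constant sheaves on $D^2\times I_\pm$ and $I_\pm\times D^2$. They satisfy $i^!G_k=0$. Using this and the K\"unneth formula, we see that they are exceptional and mutually orthogonal, and that $\Hom^*(i_*\kappa A,G_k)=0$. The complex $\mathrm{RHom}(G_k,i_*\kappa A)$ is, functorially and up to shift, the derived fibre of $A$ at one of the points $(1,0)$, $(1,\infty)$, $(0,1)$, $(\infty,1)$.

These are the components and the gluing bimodules of Orlov's decomposition \cite{Or} for the blow-up $Y$ of $\PP^1\times\PP^1$ at the four points. So $\Db{Y}$ embeds in $\Dc(S^3)$. All supports miss a fixed ball, so it also embeds in $\Dc(T^3)$. The group $\Aut^0Y$ is trivial, because it fixes $0,1,\infty$ in both factors. Hence for $n\geq2$ the variety $Y\times(\PP^1)^{n-2}$ is not toric, while external products embed its derived category in $\Dc(T^{n+1})$.
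\end{example}

\end{document}
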